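\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Polytopes with Boundedly Many Cospherical Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we solve the quantitative form of Steiner's inscribability problem, up to an additive constant, in every dimension $d\geq4$. For each $n>d$ we construct a $d$-polytope with $n$ vertices such that no combinatorially equivalent polytope has more than $d+95$ vertices on a sphere. Since $d+1$ vertices can always be placed on an enclosing sphere, this is optimal apart from the constant. In particular, the inscribability exponent in the sense of Gr\"unbaum and Jucovi\v{c} is zero in all these dimensions.

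The same bound holds for every quadric that contains no plane, and dually for facets tangent to a sphere. The proof rests on a closed chain of four perspectivities, which forces a large $2$-face to be an orbit of a single projective map.
\end{abstract}

\maketitle

\section{Introduction}

A classical problem in convex geometry, posed by Steiner \cite{Ste} in 1832, is to decide which combinatorial types of polytopes can be realized with all vertices on a sphere. Steinitz \cite{St} found the first types that cannot, and Rivin \cite{R} characterized the inscribable $3$-polytopes by linear conditions on hyperbolic dihedral angles. Gr\"unbaum and Jucovi\v{c} \cite{GJ} started the study of the quantitative problem: if not all vertices can be put on a sphere, how many can?

This paper answers that question in every dimension $d\geq4$. In the worst case, the number does not grow at all with the size of the polytope.

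\begin{theorem}
\label{vertices}
For every $d\geq4$ and $n>d$, there is a $d$-polytope with $n$ vertices such that, in each of its realizations, every sphere passes through at most $d+95$ vertices.
\end{theorem}

\begin{theorem}
\label{facets}
For every $d\geq4$ and $n>d$, there is a $d$-polytope with $n$ facets such that, in each of its realizations, every sphere is tangent to at most $d+95$ facet hyperplanes.
\end{theorem}

Our construction needs four dimensions. It does not settle the corresponding problem for $3$-polytopes.

All polytopes are convex. A \emph{realization} of a $d$-polytope $P$ is a polytope in $\mathbb R^d$ together with an isomorphism between its face lattice and that of $P$. Corresponding faces are given the same name. We regard $\mathbb R^d$ as a subset of $\mathbb{RP}^d$, and lines, planes and spans are always projective. In particular, parallel lines count as concurrent.

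\subsection{Vertices on an enclosing sphere}
Let $s(P)$ be the largest number of vertices on the unit sphere, over all realizations of $P$ in the closed unit ball. Thus $P$ is inscribable exactly when $s(P)$ is its number of vertices. Let $s_d(n)$ be the minimum of $s(P)$ over all $d$-polytopes with $n$ vertices. The \emph{inscribability exponent} in dimension $d$ is
$$
\liminf_{n\to\infty}\frac{\log s_d(n)}{\log n}.
$$
Gr\"unbaum and Jucovi\v{c} \cite{GJ} showed that it is at most $\log2/\log3$ for $d=3$. Theorem \ref{vertices} determines it in all higher dimensions.

\begin{corollary}
\label{exponent}
For $d\geq4$ and $n>d$, we have $d+1\leq s_d(n)\leq d+95$. In particular, the inscribability exponent is $0$ for every $d\geq4$.
\end{corollary}

Several obstructions to inscribability are known for $d\geq4$. Gonska--Ziegler \cite{GZ} characterized the inscribable stacked polytopes. Chen--Padrol \cite{CP} proved that the duals of cyclic polytopes with sufficiently many vertices are not inscribable. Doolittle et al.\ \cite{DLL} proved that in dimension four, eight vertices suffice for this. See Padrol--Ziegler \cite{PZ} for a survey. These results show that some vertex has to leave the sphere. To our knowledge, no upper bound on $s_d(n)$ better than a positive power of $n$ was available in any fixed dimension.

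\subsection{Vertices on a quadric}
Steiner asked his question for other surfaces of degree two as well. A \emph{quadric} is the zero set in $\mathbb{RP}^d$ of a quadratic form on $\mathbb R^{d+1}$. We call it \emph{plane-free} if it contains no $2$-dimensional plane. A quadric of signature $(d,1)$ contains no line, so spheres and ellipsoids are plane-free. So is every nonsingular quadric in $\mathbb{RP}^4$. Theorem \ref{vertices} is therefore a special case of

\begin{theorem}
\label{quadrics}
For every $d\geq4$ and $n>d$, there is a $d$-polytope with $n$ vertices such that, in each of its realizations, every plane-free quadric passes through at most $d+95$ vertices.
\end{theorem}

\subsection{Connections with realization spaces}
Richter-Gebert \cite{RG} developed a calculus of connected sums in which the face lattice of a $4$-polytope imposes projective conditions on a $2$-face. The two devices of Section 2 are variants of his transmitter and of his polytope $X$ with a non-prescribable hexagonal face. Below \cite{B} and Dobbins \cite{D} showed that the projective shape of any polygon with algebraic coordinates can be forced in this way. This does not give Theorem \ref{quadrics}, because the number of auxiliary vertices grows with the polygon, and those vertices might lie on a sphere themselves.

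What is needed is a polytope in which almost all vertices are determined by a bounded number of them. Such $4$-polytopes were first constructed by Adiprasito--Ziegler \cite{AZ}, who propagated incidences through layers of cubes. Here we join four polygons in a closed chain of prisms, with a shift by one vertex. Going once around the chain gives a projective map which sends each vertex of a polygon to the next one. A convex orbit of a projective map either lies on a conic or meets every conic in boundedly many points. One further incidence rules out the first alternative.

\subsection{Organization}
In Section 2, we describe two configurations of faces that force incidences in every realization. In Section 3, we study convex polygons generated by a projective map. In Section 4, we prove Theorem \ref{quadrics} and deduce the other statements. In Section 5, we discuss the limits of the construction.

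\section{Incidences forced by faces}

\subsection{Stacking and connected sums}
Let $F$ be a facet of a polytope $P$. A point $u$ is \emph{just beyond} $F$ if it violates the inequality defining $F$ and strictly satisfies all other facet inequalities. Every proper face of $P$ other than $F$ lies in a facet other than $F$. Hence all these faces remain faces when points just beyond $F$ are added to $P$. Adding a single such point $u$ is called \emph{stacking} on $F$. The new proper faces are then $u$ and the pyramids $\conv(G\cup\{u\})$ over the proper faces $G$ of $F$.

We also use the connected sum of two polytopes along a facet.

\begin{lemma}[{\cite[Section 3.2]{RG}}]
\label{sum}
Let $F_1$ and $F_2$ be facets of $d$-polytopes $P_1$ and $P_2$, and let $\varphi:F_2\to F_1$ be a projective equivalence. Then $\varphi$ extends to a projective transformation $\tau$ such that $P_1\cap\tau(P_2)=F_1$, and $P_1\cup\tau(P_2)$ is a polytope whose proper faces are the proper faces of $P_1$ and of $\tau(P_2)$ other than $F_1$.
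\end{lemma}

\subsection{Forcing a perspectivity}
A polytope meets the span of one of its faces only in that face. We will use this fact repeatedly. Three distinct edges form a \emph{triad} if any two of them lie in a common $2$-face, but no $2$-face contains all three.

\begin{lemma}
\label{triad}
The three lines spanned by a triad are concurrent.
\end{lemma}

\begin{proof}
The lines are distinct, and any two of them meet. If they are not concurrent, then they lie in one plane. This plane is the span of the $2$-face containing the first two edges. That face then contains the third edge, which is a contradiction.
\end{proof}

Let $H$ and $H'$ be disjoint $2$-faces, and let $M\geq2$. Let $a_0,\dots,a_M$ be distinct vertices of $H$ and $b_0,\dots,b_M$ distinct vertices of $H'$, such that each $r_i=a_ib_i$ is an edge. We say that $r_0,\dots,r_M$ form a \emph{ladder} if there is an edge $r$ such that $r_i,r_{i+1},r$ is a triad for all $0\leq i<M$. This condition depends only on the face lattice.

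\begin{lemma}
\label{ladder}
If the edges $a_ib_i$ form a ladder, then there is a projective isomorphism from the plane of $H$ to the plane of $H'$ which sends each $a_i$ to $b_i$.
\end{lemma}

\begin{proof}
By Lemma \ref{triad}, the lines of $r_i$ and $r_{i+1}$ meet the line of $r$ in the same point. So the lines of all $r_i$ pass through one point $o$.

Let $\Pi$ and $\Pi'$ be the two planes. Since $b_i\notin\Pi$, the line of $r_i$ meets $\Pi$ only in $a_i$. As $a_0\neq a_1$, it follows that $o\notin\Pi$. In the same way $o\notin\Pi'$. The $3$-space spanned by $o$ and $\Pi$ contains $b_0,b_1,b_2$, and hence it contains $\Pi'$. Central projection from $o$ in this $3$-space is the required map.
\end{proof}

Ladders of any length can be produced with two additional vertices, by means of the next lemma.

\begin{lemma}
\label{roof}
Let $F$ be a facet of a $4$-polytope $P$, and let $r_0,\dots,r_M$ be parallel edges of $F$. Then there are two points $u,u'$ just beyond $F$ such that, for every $i$, the set $\conv(r_i\cup\{u,u'\})$ is a quadrilateral $2$-face of $P'=\conv(P\cup\{u,u'\})$ with opposite edges $r_i$ and $uu'$.
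\end{lemma}

\begin{proof}
Let $\delta$ be a direction vector of the edges, and let $\psi:\mathbb R^4\to\mathbb R^3$ be a linear map with kernel $\mathbb R\delta$. Then $\psi(F)$ is a facet of the $3$-polytope $\psi(P)$, and each $\psi(r_i)$ is a vertex of $\psi(F)$.

Choose a point $f$ in the relative interior of $F$ and an outer normal $\nu$ of $F$. Put $u=f+\varepsilon\nu$ and $u'=u+\varepsilon\delta$. For small $\varepsilon>0$, both points are just beyond $F$, and $\psi(u)=\psi(u')$ is just beyond $\psi(F)$. Thus $\psi(P')$ is obtained from $\psi(P)$ by stacking, and the segment from $\psi(r_i)$ to $\psi(u)$ is one of its edges. The preimage of this edge in $P'$ is a face, namely the trapezoid $\conv(r_i\cup\{u,u'\})$.
\end{proof}

\subsection{Forcing three chords through a point}
Let $H$ be a $2$-face. Let $e,e'$ be disjoint edges of $H$, and let $v,v'$ be distinct vertices of $H$ that lie on neither of them. A \emph{brace} for $(e,e',v,v')$ consists of four distinct vertices $u,u',w,z$ outside $H$ such that
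\begin{enumerate}
\item[(a)] $uu'$ is an edge, and $\conv(e\cup\{u,u'\})$ and $\conv(e'\cup\{u,u'\})$ are $2$-faces,
\item[(b)] $\conv\{v,u,w,z\}$ and $\conv\{v',u',w,z\}$ are $2$-faces, and
\item[(c)] $\conv(H\cup\{u,u'\})$ is a $3$-face.
\end{enumerate}
These conditions also depend only on the face lattice.

\begin{lemma}
\label{brace}
If there is a brace for $(e,e',v,v')$, then the lines of $e$, $e'$ and $vv'$ are concurrent.
\end{lemma}

\begin{proof}
By (a), the edges $e,e',uu'$ form a triad. Their lines therefore meet in a point $c$, which lies in the plane $\Pi$ of $H$. The planes of the two faces in (b) are distinct and share the line $wz$, so they span a $3$-space $\Sigma$. This space contains $v$, $v'$ and the line $uu'$. In particular, it contains $c$.

Suppose that $c$ is not on the line $vv'$. Then $\Sigma$ contains $\Pi$. Since it also contains $u$, it is the span of the face in (c). But $w\in\Sigma$, and $w$ is not a vertex of that face. This is a contradiction.
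\end{proof}

Conversely, any such concurrency can be recorded by a brace.

\begin{lemma}
\label{addbrace}
Let $H$ be a $2$-face of a $4$-polytope $P$, and let $e,e',v,v'$ be as above. Assume that the lines of $e$, $e'$ and $vv'$ are concurrent. Then there is a $4$-polytope $P'$ with four more vertices than $P$, such that all faces of $P$ of dimension at most $2$ are faces of $P'$, and $P'$ has a brace for $(e,e',v,v')$.
\end{lemma}

\begin{proof}
We first build a brace on a projective copy $\widetilde H$ of $H$. The common point of the three lines is outside $H$, so it lies on a line in the plane of $H$ that misses $H$. Send this line to infinity. In suitable affine coordinates $(s,t)$ we then have $v=(-1,0)$ and $v'=(1,0)$, and the edges $e$ and $e'$ lie on lines $t=t_0$ and $t=t_1$ with $t_0<0<t_1$.

Place $\widetilde H$ in the plane $p=q=0$ of $\mathbb R^4$, with coordinates $(s,t,p,q)$. Let $X$ be the convex hull of $\widetilde H$ and the points
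$$
u=(-\tfrac12,0,1,0),\quad u'=(\tfrac12,0,1,0),\quad
w=(0,0,1,\tfrac12),\quad z=(0,0,0,1).
$$
Choose $\alpha$ so that $-s+\alpha t\leq1$ holds on $\widetilde H$ with equality only at $v$. Choose $\alpha'$ so that $s+\alpha't\leq1$ holds on $\widetilde H$ with equality only at $v'$. The following inequalities are valid on $X$, and they define the indicated faces.
$$
\begin{array}{c|c}
\text{inequality}&\text{face}\\ \hline
t/t_0+p-q\leq1&\conv(e\cup\{u,u'\})\\
t/t_1+p-q\leq1&\conv(e'\cup\{u,u'\})\\
-s+\alpha t+p/2+q\leq1&\conv\{v,u,w,z\}\\
s+\alpha't+p/2+q\leq1&\conv\{v',u',w,z\}\\
q\geq0&\conv(\widetilde H\cup\{u,u'\})\\
p\geq0&\conv(\widetilde H\cup\{z\})
\end{array}
$$
The first two faces are trapezoids with the edge $uu'$, because $e$, $e'$ and $uu'$ are parallel. The next two also lie in the hyperplane $t=0$, so they are planar. Each of them projects to the convex quadrilateral with vertices $(0,0),(1,0),(1,\frac12),(0,1)$ in the $(p,q)$-plane. The last two faces are facets. Hence $u,u',w,z$ form a brace in $X$, and $X$ has a facet which is a pyramid over $\widetilde H$ with apex $z$.

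Now stack on a facet of $P$ that contains $H$. This adds one vertex and creates a facet which is a pyramid over $H$. The projective equivalence $\widetilde H\to H$ extends to the two pyramids. Form the connected sum with $X$ along them, using Lemma \ref{sum}. This adds the three vertices $u,u',w$. All faces of dimension at most $2$ survive both operations, and the facet $q=0$ of $X$ survives the connected sum.
\end{proof}

\section{Convex polygons generated by a projective map}

Let $m\geq4$ and $N=2m+1$. We call $p_0,\dots,p_N\in\mathbb R^2$ a \emph{convex orbit} if these points are the vertices of a convex polygon in cyclic order, and there is a projective transformation $g$ of $\mathbb{RP}^2$ with $g(p_i)=p_{i+1}$ for $0\leq i<N$. No condition is imposed on $g(p_N)$. A \emph{conic} is the zero set in $\mathbb{RP}^2$ of a nonzero quadratic form, which may be degenerate.

\begin{lemma}
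\label{twenty}
A conic contains either all points of a convex orbit or at most $20$ of them.
\end{lemma}

\begin{proof}
Let $\hat p_i=(p_i,1)\in\mathbb R^3$, and let $G$ be a matrix representing $g$. Then $G\hat p_i=c_i\hat p_{i+1}$ with $c_i\neq0$. Any four consecutive vectors $\hat p_i$ satisfy a linear relation which is unique up to scale, and by convexity its coefficients alternate in sign. Applying $G$ to such a relation shows that any four consecutive numbers $c_i$ have the same sign. After replacing $G$ by $-G$ if necessary, $v_i=G^i\hat p_0$ is a positive multiple of $\hat p_i$ for $0\leq i\leq N$.

We first locate the eigenvalues of $G$. Let $\ell$ be a real or complex left eigenvector with eigenvalue $\lambda$. Then $\ell(v_i)=\lambda^i\ell(v_0)$. Since the $v_i$ span $\mathbb R^3$, we may normalize $\ell(v_0)=1$. If $\lambda$ were negative, then $\ell(v_0),\dots,\ell(v_3)$ would alternate in sign, contradicting the alternating relation among $v_0,\dots,v_3$. So all real eigenvalues are positive.

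Suppose that $\lambda=\rho e^{\sqrt{-1}\,\theta}$ with $\rho>0$ and $0<\theta<\pi$. We claim that
\begin{equation}
\label{turn}
N\theta<2\pi.
\end{equation}
The real functional $\ell'=\operatorname{Im}\ell$ satisfies $\ell'(v_i)=\rho^i\sin i\theta$. It vanishes at $v_0$ and is positive at $v_1$. The rays from $p_0$ to $p_1,\dots,p_N$ turn strictly monotonically through a total angle less than $\pi$. Hence, if $\ell'(v_j)\leq0$ for some $j\geq1$, then $\ell'(v_i)<0$ for all $j<i\leq N$. Assume that \eqref{turn} fails. Let $j$ be the least index with $j\theta\geq\pi$, and let $i$ be the least index with $i\theta\geq2\pi$. Since $\theta<\pi$, we have $j<i\leq N$, $\sin j\theta\leq0$ and $\sin i\theta\geq0$. This contradiction proves \eqref{turn}. If all eigenvalues are real, we put $\theta=0$, and \eqref{turn} is trivial.

It follows that $G=e^K$ for a real matrix $K$ whose eigenvalues $\kappa_1,\kappa_2,\kappa_3$ have imaginary parts in $\{0,\theta,-\theta\}$. Let $Q$ be the quadratic form of the conic, and put
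$$
f(t)=Q(e^{tK}v_0).
$$
The point $p_i$ lies on the conic exactly when $f(i)=0$. So it suffices to show that $f$ vanishes identically or has at most $20$ zeros in $[0,N]$.

The six quadratic monomials in the coordinates of $e^{tK}v_0$ satisfy a linear system of differential equations with constant coefficients. Its eigenvalues are the sums $\kappa_i+\kappa_j$ with $i\leq j$. By the Cayley--Hamilton theorem,
$$
Lf=0,\qquad\text{where}\quad L=\prod_{i\leq j}(\partial-\kappa_i-\kappa_j)
\quad\text{and}\quad\partial=\frac{d}{dt}.
$$
Over $\mathbb R$, the operator $L$ is a product of factors $\partial-a$ and $(\partial-a)^2+\omega^2$ with $0<\omega\leq2\theta$. Let $J$ be a closed interval of length $N/4$ with midpoint $t_*$. By \eqref{turn}, the function $h(t)=e^{at}\cos\omega(t-t_*)$ is positive on $J$. On this interval,
$$
(\partial-a)^2+\omega^2=\Big(\partial-2a+\frac{h'}{h}\Big)\Big(\partial-\frac{h'}{h}\Big).
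$$
Thus $L=L_6\cdots L_1$ on $J$, where each $L_j$ has the form $\partial-b_j(t)$ with a smooth real function $b_j$.

Suppose that $f$ has six zeros in $J$. Put $f_0=f$ and $f_j=L_jf_{j-1}$. Rolle's theorem, applied after multiplying by an integrating factor, shows that $f_j$ has at least $6-j$ zeros in $J$. We know that $f_6=0$. If $f_j=0$ on $J$, then $f_{j-1}$ solves a homogeneous linear equation of first order and has a zero, so $f_{j-1}=0$ on $J$. Hence $f=0$ on $J$, and by analyticity $f=0$ everywhere. Since $[0,N]$ is the union of four such intervals, the lemma follows.
\end{proof}

An orbit on a conic has a symmetry that reverses its direction.

\begin{lemma}
\label{symmetric}
If a convex orbit lies on a conic, then the lines $p_ip_{N-i}$, $0\leq i\leq m$, are concurrent.
\end{lemma}

\begin{proof}
No three of the points are collinear, so the conic is nondegenerate. It shares the five points $p_1,\dots,p_5$ with its image under $g$, and hence it is invariant under $g$.

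Over $\mathbb C$, choose coordinates in which the conic is parametrized by $(1:\zeta:\zeta^2)$. Then $g$ acts on $\zeta$ by a M\"obius transformation. We may choose the coordinates so that this transformation is $\zeta\mapsto\lambda\zeta$ or $\zeta\mapsto\zeta+1$. None of the $p_i$ is fixed by $g$, so their parameters $\zeta_i$ are finite. The line $p_ip_{N-i}$ has the equation
$$
\zeta_i\zeta_{N-i}X_0-(\zeta_i+\zeta_{N-i})X_1+X_2=0.
$$
In the first case, $\gamma=\zeta_i\zeta_{N-i}$ does not depend on $i$, and all the lines contain $(1:0:-\gamma)$. In the second case, $\gamma=\zeta_i+\zeta_{N-i}$ does not depend on $i$, and all the lines contain $(0:1:\gamma)$. The common point is real, being the intersection of two distinct real lines.
\end{proof}

We call a convex orbit \emph{skew} if the three lines
\begin{equation}
\label{chords}
p_mp_{m+1},\qquad p_{m-3}p_{m+3},\qquad p_0p_N
\end{equation}
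are concurrent. Notice that the indices add up to $N$ for the first and the third line, and to $N-1$ for the second.

\begin{corollary}
\label{skewbound}
Every conic contains at most $20$ points of a skew convex orbit.
\end{corollary}

\begin{proof}
Otherwise the whole orbit lies on a conic, by Lemma \ref{twenty}. Let $c$ be the common point of the lines \eqref{chords}. By Lemma \ref{symmetric}, the line $p_{m-3}p_{m+4}$ also passes through $c$. We have $c\neq p_{m-3}$, because $c$ lies on $p_mp_{m+1}$. So $p_{m-3},p_{m+3},p_{m+4}$ are collinear, which is impossible.
\end{proof}

It remains to see that skew convex orbits exist.

\begin{lemma}
\label{exist}
For every $m\geq4$ there is a real number $k\in(2,3)$ such that the points
$$
p_i=(x_i,y_i),\qquad x_i=2^{2i-N},\quad y_i=x_i^k,\qquad 0\leq i\leq N,
$$
form a skew convex orbit.
\end{lemma}

\begin{proof}
For $k\in[2,3]$ the points lie in order on the strictly convex curve $y=x^k$, and the map $(x,y)\mapsto(4x,4^ky)$ sends $p_i$ to $p_{i+1}$. So they form a convex orbit.

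Write the three lines \eqref{chords}, in that order, as $y=S_jx-I_j$ for $j=1,2,3$. They are concurrent if and only if the continuous function
$$
\Psi(k)=(I_2-I_1)(S_3-S_1)-(I_3-I_1)(S_2-S_1)
$$
vanishes. Consider a chord whose endpoints have $x$-coordinates with sum $\sigma$ and product $\beta$. It has $(S,I)=(\sigma,\beta)$ when $k=2$, and $(S,I)=(\sigma^2-\beta,\beta\sigma)$ when $k=3$. For our three chords the products are $1,\frac14,1$, and the sums are
$$
\sigma_1=\tfrac52,\qquad \sigma_2=2^5+2^{-7},\qquad \sigma_3=2^N+2^{-N}>512.
$$
Therefore $\Psi(2)=-\frac34(\sigma_3-\sigma_1)<0$, while
$$
\frac{\Psi(3)}{\sigma_3-\sigma_1}
=\Big(\frac{\sigma_2}{4}-\sigma_1\Big)(\sigma_3+\sigma_1)
-\Big(\sigma_2^2-\sigma_1^2+\frac34\Big)
>5\cdot512-33^2>0.
$$
Hence $\Psi$ has a zero in $(2,3)$.
\end{proof}

\section{Proof of the Main Theorems}

We now assemble a $4$-polytope in which four large $2$-faces are linked by four ladders. As before, $m\geq4$ and $N=2m+1$.

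\begin{lemma}
\label{construction}
For every $m\geq4$ and $0\leq r\leq7$, there is a $4$-polytope with $8m+17+r$ vertices and the following properties.
\begin{enumerate}
\item[(a)] It has pairwise disjoint $2$-faces $A,B,C,D$. The vertices of $A$ are $A_0,\dots,A_N$ in cyclic order. The vertices of $B$, $C$ and $D$ are $B_i$, $C_i$ and $D_i$ for $0\leq i<N$. There are $12+r$ further vertices.
\item[(b)] Each of the four sequences
$$
(A_iB_i),\qquad (B_iC_i),\qquad (C_iD_i),\qquad (D_iA_{i+1}),\qquad 0\leq i<N,
$$
is a ladder.
\item[(c)] There is a brace for $(A_mA_{m+1},\,A_0A_N,\,A_{m-3},\,A_{m+3})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $k$ and $p_i=(x_i,y_i)$ from Lemma \ref{exist}. In $\mathbb R^4$, with coordinates $(\xi_1,\xi_2,\xi_3,\xi_4)$, put
$$
\begin{array}{ll}
A_i=(x_i,0,y_i,0),\qquad & B_i=(0,x_i,y_i,0),\\[2pt]
C_i=(0,x_i,0,y_i), & D_i=(x_{i+1},0,0,y_i),
\end{array}
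$$
where $0\leq i\leq N$ for the points $A_i$, and $0\leq i<N$ for the others. Let $A,B,C,D$ be the convex hulls of the four families, and let $P_0$ be the convex hull of all the points.

The polytope $P_0$ is $4$-dimensional and lies in the nonnegative orthant. The coordinate hyperplanes cut out the four facets
$$
\begin{array}{ll}
F_1=\conv(A\cup B),\qquad & F_2=\conv(B\cup C),\\[2pt]
F_3=\conv(C\cup D), & F_4=\conv(D\cup A).
\end{array}
$$
The polygons $A,B,C,D$ are the intersections of cyclically consecutive facets in this list. So they are $2$-faces, and $P_0$ has $4N+1=8m+5$ vertices.

For each $F_j$, the table below gives a family of parallel segments, their direction, and a linear map $\psi_j$ from the hyperplane of $F_j$ onto $\mathbb R^2$ whose kernel is spanned by that direction.
$$
\begin{array}{c|c|c|c|c}
\text{facet}&\text{hyperplane}&\text{segments}&\text{direction}&\psi_j\\ \hline
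F_1&\xi_4=0&A_iB_i&(-1,1,0,0)&(\xi_1+\xi_2,\ \xi_3)\\
F_2&\xi_1=0&B_iC_i&(0,0,-1,1)&(\xi_2,\ \xi_3+\xi_4)\\
F_3&\xi_3=0&C_iD_i&(4,-1,0,0)&(\xi_1/4+\xi_2,\ \xi_4)\\
F_4&\xi_2=0&D_iA_{i+1}&(0,0,4^k,-1)&(\xi_1,\ \xi_3+4^k\xi_4)
\end{array}
$$
The map $\psi_j$ sends the segment with index $i$ to $p_i$ if $j\leq3$, and to $p_{i+1}$ if $j=4$. The image $\psi_j(F_j)$ is the polygon with vertices $p_0,\dots,p_N$ or $p_0,\dots,p_{N-1}$. Preimages in $F_j$ of faces of this polygon are faces of $F_j$. Hence each segment is an edge of $F_j$, and any two consecutive segments are opposite sides of a quadrilateral $2$-face.

Apply Lemma \ref{roof} to $F_1,F_2,F_3,F_4$ in turn. Each step preserves all proper faces except the facet being treated. It adds two vertices $u_j,u_j'$, and the edge $u_ju_j'$ shares a $2$-face with each segment of the $j$-th family. The only $2$-face containing two consecutive segments is the quadrilateral between them, which does not contain $u_j$. So any two consecutive segments form a triad with $u_ju_j'$. This gives (b).

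The polygon $A$ is a copy of the skew orbit of Lemma \ref{exist}. Thus the lines $A_mA_{m+1}$, $A_0A_N$ and $A_{m-3}A_{m+3}$ are concurrent. The first two are spanned by disjoint edges of $A$. Since $m\geq4$, neither edge contains $A_{m-3}$ or $A_{m+3}$. Lemma \ref{addbrace} now provides the brace in (c), at the cost of four more vertices. It preserves the ladders, which involve only faces of dimension at most $2$.

Finally, stack $r$ times, always on a facet other than the $3$-face in condition (c) of the brace. This preserves the ladders and the brace. The number of vertices outside $A,B,C,D$ is $8+4+r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quadrics}]
If $n\leq d+95$, any $d$-polytope with $n$ vertices will do. Otherwise $n-(d-4)\geq100$, and we can write
$$
n-(d-4)=8m+17+r,\qquad m\geq4,\quad 0\leq r\leq7.
$$
Let $P$ be the $(d-4)$-fold pyramid over the polytope of Lemma \ref{construction}. It has dimension $d$ and $n$ vertices. Its face lattice still contains the four polygons, the four ladders and the brace.

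Fix any realization of $P$, and let $\Pi_A,\Pi_B,\Pi_C,\Pi_D$ be the planes of the four polygons. By Lemma \ref{ladder}, there are projective isomorphisms
$$
\Pi_A\xrightarrow{\ g_1\ }\Pi_B\xrightarrow{\ g_2\ }\Pi_C
\xrightarrow{\ g_3\ }\Pi_D\xrightarrow{\ g_4\ }\Pi_A
$$
which send $A_i\mapsto B_i\mapsto C_i\mapsto D_i\mapsto A_{i+1}$ for $0\leq i<N$. Their composition shows that $A_0,\dots,A_N$ is a convex orbit in $\Pi_A$. By Lemma \ref{brace}, this orbit is skew.

Let $\mathcal Q$ be a plane-free quadric. It meets each of the four planes in a conic. By Corollary \ref{skewbound}, it contains at most $20$ vertices of $A$. Pull back the other three conics to $\Pi_A$ by $g_1$, $g_2g_1$ and $g_3g_2g_1$. The same corollary then shows that $\mathcal Q$ contains at most $20$ vertices of each of $B$, $C$ and $D$. There are $12+r+(d-4)\leq d+15$ other vertices. So $\mathcal Q$ contains at most $d+95$ vertices in total.
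\end{proof}

\begin{proof}[Proof of Theorems \ref{vertices} and \ref{facets}]
Theorem \ref{vertices} follows because spheres are plane-free.

For Theorem \ref{facets}, take a polytope dual to the polytope $P$ of Theorem \ref{quadrics}, and let $R$ be any realization of it. Translate $R$ so that the origin is an interior point. The polar of $R$ is a realization of $P$, and the facet hyperplanes of $R$ are $\{x:\langle v,x\rangle=1\}$, where $v$ runs over the vertices of the polar. Such a hyperplane is tangent to the sphere with center $c$ and radius $\rho>0$ exactly when
$$
\rho^2|v|^2-(1-\langle v,c\rangle)^2=0.
$$
This equation in $v$ defines a quadric of signature $(d,1)$, which is plane-free. Hence it holds for at most $d+95$ vertices $v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exponent}]
The upper bound is Theorem \ref{vertices}. For the lower bound, let $P$ be any $d$-polytope. After an affine transformation, the ellipsoid of least volume containing $P$ is the unit ball. By John's theorem \cite{J}, there are points $v_i\in P$ on the unit sphere and numbers $c_i>0$ such that $\sum c_iv_i=0$ and $\sum c_iv_iv_i^{T}$ is the identity matrix. These points span $\mathbb R^d$ and are linearly dependent, so there are at least $d+1$ of them. They are vertices of $P$, because the ball is strictly convex. Thus $s(P)\geq d+1$.
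\end{proof}

\section{Limits of the construction}
In this section, we comment on the hypotheses of Theorem \ref{quadrics}.

\subsection{Quadrics containing planes}
Some condition on the quadric is necessary for our polytopes. In the realization built in Lemma \ref{construction}, the singular quadric $\xi_3\xi_4=0$ contains all four polygons. It therefore passes through all but at most $19$ vertices.

\subsection{Three-dimensional and simplicial polytopes}
Barnette and Gr\"unbaum \cite{BG} proved that the shape of any one facet of a $3$-polytope can be prescribed. In particular, its vertices can be placed on a circle. So the face lattice of a $3$-polytope cannot force a polygon to be a skew orbit, and our method gives no information on the inscribability exponent for $d=3$.

The method also depends on $2$-faces with many vertices. We do not know whether $s(P)$ can remain bounded on an infinite family of combinatorially distinct simplicial polytopes of a fixed dimension $d\geq4$.

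\end{document}
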